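# The mass-transport principle without properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gentner and Last proved a mass-transport principle, a transport formula for Palm pairs, and a Mecke characterization, for proper actions of locally compact second countable (lcsc) groups. We remove properness from all three results. For the mass-transport principle we also remove local compactness: it holds for every measurable action of every Polish group, with one weight for all invariant measures. It fails for general standard Borel groups. We then ask when no weight is needed. The classical unweighted principle holds on every homogeneous space of an lcsc group of subexponential growth. For almost connected groups, this property is equivalent to polynomial growth.

## 1. Results

**Conventions.** Actions are jointly measurable, and are diagonal on products. All measures and kernels are s-finite, that is, countable sums of finite ones. This class contains the σ-finite measures, is closed under images and densities, and satisfies Tonelli's theorem. We put $0\cdot\infty=0$, $1/0=\infty$ and $1/\infty=0$.

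A function $f$ is *$M$-invariant* if $f\circ g=f$ holds $M$-a.e. for each $g\in G$. A *Haar group* is a measurable group with a nonzero σ-finite left-invariant measure $\lambda$. For lcsc $G$, the modular function $\Delta$ is defined by $\int f(gh)\lambda(dg)=\Delta(h^{-1})\lambda(f)$, and $\varphi>0$ denotes a probability density with respect to $\lambda$.

### 1.1 Previous results

The classical mass-transport principle states that
$$M(B\times S)=M(S\times B)\tag{1}$$
for invariant measures $M$ on $S\times S$, when a unimodular group acts transitively and properly on $S$ [Hä, BLPS, BS, La].

Let $\mu_s$ be the image of $\lambda$ under $g\mapsto gs$. An action is *proper* if some measurable $k>0$ has $\mu_s(k)<\infty$ for all $s$. For proper actions of lcsc groups, Gentner and Last [GL, Theorem 6.8] proved
$$\int\frac{\mu_t(w)}{\mu_s(w)}\,w(s)\,M(ds,dt)=\int w(t)\,M(ds,dt)\tag{2}$$
for every $w\ge0$ with $0<\mu_s(w)<\infty$ for all $s$. They also proved a version for random measures, a transport formula, and a Mecke characterization [GL, Theorems 6.3, 4.1, 5.2]. Kallenberg [Ka11] independently developed the Palm theory for proper actions of Haar groups.

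To my knowledge these are the most general results of this form. The later principles in [BT, Kh] concern different objects, namely random subgroups and random rooted metric spaces.

Properness forces compact stabilizers. It excludes the Euclidean motion group acting on lines, $SL_2(\mathbb R)$ acting on $\mathbb R^2\setminus\{0\}$, and every probability-preserving action of a noncompact lcsc group. In these cases the orbit integrals in (2) diverge.

### 1.2 New results

**Theorem A.** *Let $G$ be a Polish group or a Haar group acting on a measurable space $S$, and let $k:S\to(0,\infty)$ be measurable. There is a measurable $D:S\times S\to[0,\infty]$ with $D(t,s)=1/D(s,t)$ such that the following hold for every invariant measure $M$ on $S\times S$.*

*(i) $D$ is $M$-invariant. For Haar groups, $D(gs,gt)=D(s,t)$ holds identically.*

*(ii) We have*
$$\int D(s,t)\,k(s)\,M(ds,dt)=\int_{\{D>0\}}k(t)\,M(ds,dt).\tag{3}$$

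*(iii) If $\int k(s)\,dM<\infty$, then $D>0$ holds $M$-a.e., so the right side of (3) is $\int k(t)\,dM$. For such $M$, any two functions with the preceding properties agree $M$-a.e.*

The weight $D$ is invariant and does not depend on $M$. No condition on the marginals of $M$ is needed in (ii).

Call $w\ge0$ *admissible* if $\nu(w)=\nu(k)$ for every invariant measure $\nu$ on $S$. The marginals of $D\cdot M$ and $1_{\{D>0\}}\cdot M$ are invariant, so any admissible $w$ can replace $k$ in (3). Section 3 shows that (2) is a special case.

For the random versions, let $G$ also act on $\Omega$, preserving a σ-finite measure $\mathbb P$. Let $\xi,\eta$ be invariant random measures on $S$, that is, invariant kernels from $\Omega$ to $S$. Let $\gamma,\delta$ be invariant kernels from $\Omega\times S$ to $S$ with
$$\xi(\omega,ds)\gamma(\omega,s,dt)=\eta(\omega,dt)\delta(\omega,t,ds)\quad\text{for }\mathbb P\text{-a.e. }\omega.\tag{4}$$

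**Corollary.** *In the setting of Theorem A, for admissible $w$ and invariant $h\ge0$ on $\Omega\times S\times S$,*
$$\mathbb E\iint D(s,t)\,w(s)\,h\,\gamma(s,dt)\xi(ds)=\mathbb E\iint 1_{\{D(s,t)>0\}}\,w(t)\,h\,\delta(t,ds)\eta(dt).$$
*The indicator can be omitted if $\mathbb E\iint w(s)\,h\,\gamma(s,dt)\xi(ds)<\infty$.*

To see this, apply Theorem A to the projection of $h\,\mathbb P(d\omega)\xi(\omega,ds)\gamma(\omega,s,dt)$ to $S\times S$.

The other two theorems of [GL] involve $\lambda$ and $\Delta$ in their statements, so now let $G$ be lcsc. A *Palm pair* $(\nu,Q)$ of $\xi$ consists of a σ-finite measure and a kernel with $\nu(ds)Q_s(d\omega)=\mathbb P(d\omega)\xi(\omega,ds)$.

A *frame* on $S$ is a kernel $\kappa$ from $S$ to $G$ with $\kappa_{gs}=g\kappa_s$, together with a measurable $j\ge0$ such that $\int j(s,g)\kappa_s(dg)=1$ for all $s$. For invariant $\nu$ put
$$\nu^*(f)=\iint\varphi(g)f(g^{-1}s)\,\kappa_s(dg)\,\nu(ds).$$
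There are three basic examples.

* **Any action.** For measurable $k:S\to(0,\infty)$, take $\kappa_s(dg)=k(g^{-1}s)\lambda(dg)$ and $j(s,g)=\varphi(g)/k(g^{-1}s)$. Then $\nu^*=k\cdot\nu$.
* **$S=G/H$ with $H$ any closed subgroup.** Let $\sigma$ be a left Haar measure on $H$. There is a continuous $\psi\ge0$ with $\int\psi(gh)\sigma(dh)=1$ for all $g$, called a Bruhat function [Bo]. Take $\kappa_{gH}=g\sigma$ and $j(s,g)=\psi(g)$. Then $\nu^*$ is carried by the point $H$.
* **The setting of [GL].** Take their inversion kernel $\kappa_s=\kappa_{\beta(s),s}$ and $j=1$. Then $g^{-1}s$ is the orbit representative $\beta(s)$ for $\kappa_s$-a.e. $g$, and Theorem B becomes their Theorems 4.1 and 5.2.

**Theorem B.** *Let an lcsc group $G$ act on $\Omega$ and on a standard Borel space $S$, and fix any frame on $S$.*

*(i) Assume (4), and let $(\nu_\xi,Q_\xi)$ and $(\nu_\eta,Q_\eta)$ be invariant Palm pairs of $\xi$ and $\eta$. For all measurable $f\ge0$,*
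$$\begin{aligned}&\int\nu_\eta^*(db)\int Q_{\eta,b}(d\omega)\int\delta(\omega,b,ds)\int\kappa_s(dg)\,\Delta(g^{-1})\,f(g^{-1}\omega,g^{-1},b,g^{-1}s)\\&\quad=\int\nu_\xi^*(db)\int Q_{\xi,b}(d\omega)\int\gamma(\omega,b,dt)\int\kappa_t(dg)\,f(\omega,g,g^{-1}t,b).\end{aligned}\tag{5}$$

*(ii) Let $\xi$ be an invariant kernel from $\Omega$ to $S$ that is finite on each set of a fixed countable measurable partition of $S$. Let $\nu$ be a σ-finite invariant measure on $S$, and $Q$ an invariant kernel from $S$ to $\Omega$. Then $(\nu,Q)$ is a Palm pair of $\xi$ for some σ-finite invariant $\mathbb P$ if and only if $\nu\otimes Q$ is σ-finite, $Q_s(\xi=0)=0$ for $\nu$-a.e. $s$, and for all measurable $f\ge0$,*
$$\begin{aligned}&\int\nu^*(db)\int Q_b(d\omega)\int\xi(\omega,ds)\int\kappa_s(dg)\,\Delta(g^{-1})\,j(g^{-1}b,g^{-1})\,f(g^{-1}\omega,g^{-1}b,g^{-1}s)\\&\quad=\int\nu^*(db)\int Q_b(d\omega)\int\xi(\omega,dt)\,f(\omega,t,b).\end{aligned}\tag{6}$$

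Without properness, unimodularity no longer implies (1); see Section 3. The last theorem gives a replacement. An lcsc group has *subexponential growth* if $\lambda(V^n)^{1/n}\to1$ for every compact neighbourhood $V$ of $e$. It has *polynomial growth* if each such sequence $\lambda(V^n)$ is polynomially bounded.

**Theorem C.** *For an lcsc group $G$ the following are equivalent.*

*(a) For every closed subgroup $H$, with $S=G/H$, equation (1) holds for all invariant $M$ and all Borel $B$.*

*(b) For every action of $G$ on a standard Borel space $S$, equation (1) holds for all Borel $B$ and all invariant $M$ carried by $\{(s,t):t\in Gs\}$.*

*Both hold if $G$ has subexponential growth. If $G$ is almost connected, they hold if and only if $G$ has polynomial growth.*

In particular, (1) holds on every homogeneous space of the Euclidean motion group and of every connected nilpotent Lie group.

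### 1.3 Credit for ideas

Averaging with operators that do not depend on the measure is a standard route to uniform ergodic decomposition. See [GS, Bu, Ch] for such decompositions for lcsc, inductively compact and countable groups. The case of Theorem A in which both $k(s)$ and $k(t)$ are integrable is closely related to those results. Our Markov chain is Barker's [Ba]. That self-joinings can rescale an infinite invariant measure is known from Aaronson [Aa].

Frames are essentially Connes's transverse functions [Co]. Lemma 2 is the classical skew factorization; see [Ka07, Ka11].

For discrete Hecke pairs, Shirbisheh [Sh] showed that subexponential growth implies relative unimodularity, which is a discrete precursor of Theorem C. The double count in Lemma 4 resembles Bowen's argument in the appendix of [Au]. The "only if" part of Theorem C uses a result of Guivarc'h and Raja [GR].

## 2. Proof of Theorem A

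We first treat Haar groups. Put
$$X=S\times S,\qquad u(s,t)=k(s),\qquad v(s,t)=k(t),\qquad K=u+v.$$

### Construction of $D$

Let $q$ be a probability measure equivalent to $\lambda$. Let $p$ be the average of $q$ and its image under inversion. Define
$$c(g,x)=\frac{K(x)K(gx)}{K(x)+K(gx)}\le K(x)$$
and the Markov operator
$$Pf(x)=\frac1{K(x)}\int\big[c(g,x)f(gx)+(K(x)-c(g,x))f(x)\big]\,p(dg).$$
Set
$$a_n=\frac1n\sum_{i<n}P^i(u/K),\qquad \bar a=\tfrac12\big(\limsup a_n+\liminf a_n\big)\in[0,1].$$
If $g\mapsto\bar a(g^{-1}x)$ is $\lambda$-a.e. constant, let $a(x)$ be that constant. Otherwise let $a(x)=1/2$.

The function $a$ is measurable, because the mean and variance of $\bar a(g^{-1}x)$ under $q(dg)$ are measurable in $x$. It is invariant everywhere, because $\lambda$ is left-invariant. Define
$$D=(1-a)/a.$$
The flip $(s,t)\mapsto(t,s)$ commutes with $P$ and sends $u/K$ to $1-u/K$. It therefore sends $a$ to $1-a$, and so $D(t,s)=1/D(s,t)$.

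### Step 1: the ergodic theorem

Let $M$ be invariant with $M(u)<\infty$. Then $\pi=K\cdot M$ is σ-finite.

The involution $(g,x)\mapsto(g^{-1},gx)$ preserves both $p\otimes M$ and $c$. Hence $\pi(Pf)=\pi(f)$ for $f\ge0$, and $P$ is a contraction on $L^r(\pi)$ for $1\le r\le\infty$. The same symmetry gives, for real $f\in L^2(\pi)$,
$$\langle f-Pf,f\rangle_\pi=\tfrac12\iint c(g,x)\,\big(f(gx)-f(x)\big)^2\,p(dg)\,M(dx).\tag{7}$$

We have $u/K\in L^1(\pi)\cap L^2(\pi)$. The Dunford–Schwartz theorem [DS, VIII.6.6] states that, for a contraction of both $L^1$ and $L^\infty$, the Cesàro averages of an integrable function converge a.e. So $a_n\to\bar a$ a.e. By the mean ergodic theorem, the convergence also holds in $L^2(\pi)$, and $P\bar a=\bar a$.

Since $c>0$, equation (7) gives $\bar a(gx)=\bar a(x)$ for $p\otimes M$-a.e. $(g,x)$. Since $p$ is symmetric and $\lambda\ll p$, it follows that $a=\bar a$ holds $M$-a.e.

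For an invariant set $A$ we have $P(1_Af)=1_APf$, and hence $\pi(1_Aa_n)=M(1_Au)$. Fatou's lemma and the $L^2$ convergence now give, respectively,
$$\pi(a)\le M(u),\qquad \pi(1_Aa)=M(1_Au)\quad\text{for invariant }A\text{ with }\pi(A)<\infty.\tag{8}$$

### Step 2: finite outgoing mass

We claim that for invariant $M$,
$$M(u)<\infty\quad\Longrightarrow\quad D>0\ \ M\text{-a.e.}\quad\text{and}\quad M(Du)=M(v).\tag{9}$$

The set $A=\{a=1\}$ has finite $\pi$-measure by (8). So (8) gives $\pi(A)=M(1_Au)$, that is, $M(1_Av)=0$. Thus $D>0$ a.e.

The sets $A_n=\{a>1/n\}$ also have finite $\pi$-measure. By (8), the measures $a\cdot\pi$ and $u\cdot M$ agree on the invariant subsets of $A_n$. Integrating the invariant function $D$ gives
$$M(1_{A_n}Du)=\pi\big(1_{A_n}(1-a)\big)=\pi(A_n)-M(1_{A_n}u)=M(1_{A_n}v).$$
Letting $n\to\infty$ proves the identity in (9) on $\{a>0\}$.

It remains to treat $Z=\{a=0\}$ when $M(Z)>0$. Then $M(1_ZDu)=\infty$. If $M(1_Zv)$ were finite, then $\pi(Z)$ would be finite, and (8) would give $M(1_Zu)=0$, a contradiction. So both sides are infinite, and (9) is proved.

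### Step 3: arbitrary $M$

Let $M_n$ be the restriction of $M$ to the invariant set $\{D>1/n\}$. If $M_n(u)<\infty$, then $M_n(Du)=M_n(v)$ by (9).

If $M_n(u)=\infty$, then $M_n(Du)=\infty$. In this case $M_n(v)=\infty$ too. Otherwise (9), applied to the flip of $M_n$, would give
$$M_n(u)=M_n(v/D)\le nM_n(v)<\infty.$$
So $M_n(Du)=M_n(v)$ in all cases, and monotone convergence gives (3).

### Step 4: Polish groups

Let $G$ be Polish, and let $\Gamma$ be a countable dense subgroup. With counting measure, $\Gamma$ is a Haar group. Construct $D$ for $\Gamma$. Every $G$-invariant measure is $\Gamma$-invariant, so (3) and (9) hold. Property (i) follows from the next lemma, applied to $a$.

**Lemma 1.** *If $f:X\to[0,1]$ is measurable and $\Gamma$-invariant, then $f$ is $M$-invariant for every $G$-invariant $M$.*

*Proof.* Assume $M\ne0$, and take a probability measure $m$ equivalent to $M$. The map $(g,x)\mapsto f(gx)$ is $\mathcal B(G)\otimes\mathcal F$-measurable for some countably generated sub-σ-field $\mathcal F$. Thus $\Phi(g)=f\circ g$ takes values in the separable space $L^1(\mathcal F,m)$, and $\Phi$ is Borel by Fubini's theorem. Its restriction to some comeagre set $C\subset G$ is therefore continuous [Ke, 8.38].

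Given $g$, choose $g_n\in\Gamma$ with $g_n\to g$. By Baire's theorem there is $h\in g^{-1}C\cap\bigcap_ng_n^{-1}C$. Then $\Phi(gh)=\lim\Phi(g_nh)=\Phi(h)$. Since $h$ preserves null sets, $f\circ g=f$ a.e. ∎

### Step 5: uniqueness

This step uses no assumption on $G$. Let $D'$ satisfy the flip relation, $M$-invariance and (3) for all invariant $M$. Fix an invariant $M$ with $M(u)<\infty$.

Apply (3) for $D'$ to the flip of $1_{\{D'=0\}}\cdot M$. This gives $\infty\cdot M(1_{\{D'=0\}}v)\le M(u)$, so $D'>0$ a.e.

For rational $r>0$ put $A=\{D<r<D'\}$. Applying (3) to $1_A\cdot M$ gives
$$M(1_AD'u)=M(1_Av)=M(1_ADu)<\infty.$$
Hence $M(A)=0$. Exchanging $D$ and $D'$ completes the proof of Theorem A. ∎

## 3. Examples and sharpness

**Proper actions.** Suppose $\mu_s(k)<\infty$ for all $s$. Apply (9) to the image of $\lambda$ under $g\mapsto(gs,gt)$. Since $D$ is constant on the orbit of $(s,t)$, we get
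$$D(s,t)=\mu_t(k)/\mu_s(k)\in(0,\infty)\quad\text{for all }s,t.$$
Now let $G$ be lcsc and let $w$ be as in (2). Take $k_0>0$ with $\mu_s(k_0)<\infty$ for all $s$, and put $k(s)=k_0(s)\mu_s(w)/\mu_s(k_0)$. The relation $\mu_{gs}=\Delta(g^{-1})\mu_s$ gives $\mu_s(k)=\mu_s(w)$. For invariant $\nu$ it also gives
$$\nu(w)=\iint\frac{w(s)k_0(gs)}{\mu_s(k_0)}\lambda(dg)\nu(ds)=\iint\frac{w(g^{-1}s)\Delta(g^{-1})k_0(s)}{\mu_s(k_0)}\lambda(dg)\nu(ds)=\nu(k).$$
So $w$ is admissible, and (3) becomes (2).

**The weight is not the modular function of $G$.** Let the unimodular group $SL_2(\mathbb R)$ act on $S=\mathbb R^2\setminus\{0\}$, and let $k$ be Lebesgue integrable. For $r>0$, let $M$ be the image of Lebesgue measure under $s\mapsto(s,rs)$. Its second marginal is $r^{-2}$ times its first. So $D(s,rs)=r^{-2}$, and (1) fails for $r\neq1$ although the action is transitive.

**The restriction to $\{D>0\}$ in (3) is necessary.** Let $\mathbb Z$ act on $\mathbb Z\sqcup\{*\}$ by translation, fixing $*$. Take $k(*)=1$, $\sum_nk(n)=1$ and $M=\sum_n\delta_{(*,n)}$. Then $\int k(t)\,dM=1$, whereas $\int D(s,t)k(s)\,dM\in\{0,\infty\}$ for every invariant weight $D$.

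In the next two examples, $G$ acts on a space $Y$, and $S=Y\times\{0,1\}$ with trivial action on the second factor. We take $k(y,0)=1$ and $k(y,1)=F(y)$ for a function $F>0$. An invariant probability measure $m$ on $Y$ gives an invariant measure on $S\times S$ through $y\mapsto((y,0),(y,1))$. By Step 5, any weight as in Theorem A must satisfy
$$\int d\,dm=\int F\,dm,\qquad\text{where } d(y)=D((y,0),(y,1)).\tag{10}$$

**For Polish groups, $D$ cannot always be invariant everywhere.** We use Kolmogorov's example; see [Bu]. The group of all permutations of $\mathbb N$ acts on $Y=\{0,1\}^{\mathbb N}$. All Bernoulli($\theta$) measures with $0<\theta<1$ are carried by a single orbit. Take $F(y)=1+y_1$. An everywhere invariant $d$ would be constant on that orbit, and by (10) the constant would equal $1+\theta$ for every $\theta$.

**Theorem A fails for standard Borel groups.** Let $Y=(\mathbb R/\mathbb Z)^2$. Let $G$ be the free group with one generator for each horizontal or vertical circle in $Y$. Reduced words make $G$ a standard Borel group. Let each generator rotate its circle by a fixed irrational angle and fix all other points. This is a Borel action.

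Lebesgue measure on any one of these circles is $G$-invariant, because every other generator moves at most one point of that circle. By (i) and ergodicity of the rotation, $d$ is a.e. constant on each circle.

Take $F(y_1,y_2)=2+\cos2\pi y_1$. By (10), $d=2$ a.e. on each horizontal circle, and $d=F$ a.e. on each vertical circle. This contradicts Fubini's theorem.

## 4. Proof of Theorem B

**Lemma 2.** *Let $N$ be an invariant measure on a $G$-space $Y$ with a frame. For measurable $F\ge0$,*
$$\iint F(g,g^{-1}y)\,\kappa_y(dg)\,N(dy)=\iint F(g,b)\,\lambda(dg)\,N^*(db).$$
*In particular $N(f)=\iint f(gb)\,j(gb,g)\,\lambda(dg)N^*(db)$, so $N^*$ determines $N$.*

*Proof.* The left side defines a measure $\hat N$ on $G\times Y$ that is invariant under $(g,b)\mapsto(hg,b)$. Since $\Delta(g)\int\varphi(hg)\lambda(dh)=1$,
$$\begin{aligned}\hat N(F)&=\iint F(g,b)\,\Delta(g)\,\varphi(hg)\,\lambda(dh)\,\hat N(dg,db)\\&=\int\Big[\int F(h^{-1}g,b)\,\Delta(h^{-1}g)\,\lambda(dh)\Big]\varphi(g)\,\hat N(dg,db).\end{aligned}$$
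Substituting $gh$ for $h$ and then inverting $h$ shows that the bracket equals $\int F(h,b)\lambda(dh)$. The definition of $N^*$ now gives the formula. ∎

For an invariant measure $M$ on $\Omega\times S\times S$, put
$$I_M(f)=\int M(d\omega,ds,dt)\int\kappa_s(dx)\int\kappa_t(dy)\,\varphi(x)\,f(x^{-1}\omega,\,x^{-1}y,\,y^{-1}t,\,x^{-1}s).$$
Consider the invariant measures
$$M_1=\nu_\xi(ds)Q_{\xi,s}(d\omega)\gamma(\omega,s,dt),\qquad M_2=\nu_\eta(dt)Q_{\eta,t}(d\omega)\delta(\omega,t,ds).$$

In $I_{M_1}(f)$, apply Lemma 2 to $\nu_\xi(ds)\kappa_s(dx)$, so that $s=xb$. By invariance of $Q_\xi$, $\gamma$ and $\kappa$, we can substitute $\omega=x\omega'$, $t=xt'$ and $y=xg$. The integrand becomes $\varphi(x)f(\omega',g,g^{-1}t',b)$. Integrating over $x$ shows that $I_{M_1}(f)$ is the right side of (5).

In $I_{M_2}(f)$, apply Lemma 2 to $\nu_\eta(dt)\kappa_t(dy)$, so that $t=yb$. Substitute $\omega=y\omega'$, $s=ys'$ and $x=yg$. The integrand becomes $\varphi(yg)f(g^{-1}\omega',g^{-1},b,g^{-1}s')$. Since $\int\varphi(yg)\lambda(dy)=\Delta(g^{-1})$, we find that $I_{M_2}(f)$ is the left side of (5).

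These two computations use only invariance. Under the hypotheses of (i), the Palm property and (4) give $M_1=M_2$. This proves (i).

For (ii), take both pairs equal to $(\nu,Q)$, and take $\gamma=\delta=\xi$. We use [GL, Proposition 5.1] for the trivial group. It states that $(\nu,Q)$ is a Palm pair of $\xi$ for some σ-finite $\mathbb P$ if and only if $\nu\otimes Q$ is σ-finite, $Q_s(\xi=0)=0$ for $\nu$-a.e. $s$, and $M_1=M_2$.

Such a $\mathbb P$ can be chosen invariant. Restrict it to the invariant set $\{\xi\ne0\}$, where it is determined by its Campbell measure $\nu\otimes Q$. Every translate of $\mathbb P$ has the same Campbell measure, and so equals $\mathbb P$.

It remains to show that $M_1=M_2$ is equivalent to (6). Put
$$\tilde f(\omega,g,b',b)=f(\omega,gb',b)\,j(gb',g).$$
By the computations above, (6) says $I_{M_2}(\tilde f)=I_{M_1}(\tilde f)$. Since $\int j(x^{-1}t,x^{-1}y)\kappa_t(dy)=1$,
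$$I_M(\tilde f)=\int M(d\omega,ds,dt)\int\kappa_s(dx)\,\varphi(x)\,f(x^{-1}\omega,x^{-1}t,x^{-1}s).$$
So (6) holds for all $f$ exactly when $M_1^*=M_2^*$, for the frame $\kappa_{(\omega,s,t)}=\kappa_s$ on $\Omega\times S\times S$. By Lemma 2, this is equivalent to $M_1=M_2$. ∎

## 5. Proof of Theorem C

We use the following facts [Bo]. Let $H$ be a closed unimodular subgroup with Haar measure $\sigma$, and put $f^\flat(gH)=\int f(gh)\sigma(dh)$. The formula $\rho^\sharp(f)=\rho(f^\flat)$ defines a bijection from Radon measures on $G/H$ onto right-$H$-invariant Radon measures on $G$. If $G$ is also unimodular, then $\lambda=\mu^\sharp$ for an invariant Radon measure $\mu$ on $G/H$ (Weil's formula).

Consider a third condition.

*(c) All closed subgroups $H$ of $G$, including $G$, are unimodular, and every invariant Markov kernel $\gamma$ on $G/H$ satisfies $\mu\gamma=\mu$.*

Clearly (b) implies (a). We prove (a)⇒(c)⇒(b), and then that subexponential growth implies (c).

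### 5.1 (a) implies (c)

Apply (a) on $S=G$ to the image of $\lambda$ under $x\mapsto(x,xg)$. This shows that $G$ is unimodular.

Let $H$ be a closed subgroup, and let $N$ be the kernel of its modular function $\Delta_H$. Then $N$ is unimodular and $H/N$ is abelian. Conjugation by $h\in H$ acts trivially on $H/N$. It therefore scales the Haar measures of $N$ and $H$ by the same factor $\theta=\Delta_H(h)^{\pm1}$.

The map $T(xN)=xhN$ on $G/N$ commutes with $G$ and satisfies $f^\flat\circ T=\theta\,(f(\cdot\,h))^\flat$. By Weil's formula, $T$ sends the invariant measure of $G/N$ to $\theta$ times itself. Applying (a) to the image of that measure under $s\mapsto(s,Ts)$ gives $\theta=1$. So $H$ is unimodular.

Finally, (a) applied to $\mu(ds)\gamma(s,dt)$ gives $\mu\gamma=\mu$.

### 5.2 (c) implies (b)

For a Borel action of an lcsc group, stabilizers are closed and the orbit relation is Borel [Ke, 9.17, 35.49]. Each orbit $O$ is thus equivariantly Borel isomorphic to some $G/H$. By (c), it carries a σ-finite invariant measure $\mu_O$.

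Since $G$ is unimodular, we can choose $\varphi$ symmetric. Define the Markov kernel
$$R(s,A)=\int\varphi(g)1_A(gs)\lambda(dg).$$
For every invariant $\nu$, the measure $\nu(dr)R(r,dt)$ is symmetric, and $\nu R=\nu$. For $r\in O$, the measure $R(r,\cdot)$ is equivalent to $\mu_O$.

Let $\nu_1,\nu_2$ be the marginals of $M$. By symmetry, it suffices to prove $\nu_2(B)=\nu_1(B)$ when $\nu_1(B)<\infty$. The set $S_0=\{s:R(s,B)>0\}$ is invariant, and $\nu_1$ is σ-finite on it. Also $R(s,B\setminus S_0)=0$ for all $s$, so $B\setminus S_0$ is null for both marginals. Since $M$ is carried by the orbit relation, we may replace $S$ by $S_0$ and assume that $\nu_1$ is σ-finite.

The invariant disintegration theorem ([Ka07, Theorem 3.5], [GL, Lemma 2.2]) does not require properness. It gives an invariant kernel $\gamma$ with $M=\nu_1\otimes\gamma$. The set of $s$ with $\gamma(s,S)=\gamma(s,Gs)=1$ is Borel, invariant and conull. Outside it, redefine $\gamma(s,\cdot)$ as the point mass at $s$. By (c), $\mu_O\gamma=\mu_O$ for every orbit $O$.

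It follows that $(R\gamma)(r,\cdot)\ll R(r,\cdot)$ for every $r$. Choose a jointly measurable density $\ell(r,t)$ [DM, V.58], and put
$$z(t)=\int\ell(r,t)\,R(t,dr).$$
For every invariant $\nu$,
$$\nu\gamma(A)=\nu R\gamma(A)=\iint1_A(t)\,\ell(r,t)\,R(r,dt)\,\nu(dr)=\int_Az\,d\nu.$$
Taking $\nu=\mu_O$ shows that $z=1$ holds $\mu_O$-a.e. on every orbit. Hence $R(s,\{z\ne1\})=0$ for all $s$. Since $\nu_1R=\nu_1$, we get $z=1$ also $\nu_1$-a.e. Taking $\nu=\nu_1$ now gives $\nu_2=\nu_1\gamma=\nu_1$.

### 5.3 Subexponential growth implies (c)

Let $G$ have subexponential growth. Let $H$ be a closed subgroup with left Haar measure $\sigma$. Below, $V$ denotes a compact symmetric neighbourhood of $e$.

**Lemma 3.** *The sequence $\sigma(H\cap V^n)$ grows subexponentially, and $H$ is unimodular.*

*Proof.* By left invariance, $\sigma(H\cap gV)\le\sigma(H\cap V^2)$ for every $g\in G$. Integrating $1\{h\in V^n,\ g\in hV\}$ against $\sigma(dh)\lambda(dg)$ gives
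$$\sigma(H\cap V^n)\,\lambda(V)\le\sigma(H\cap V^2)\,\lambda(V^{n+1}).$$
This proves the first claim.

Given $h\in H$, choose $V$ containing $h$. Then
$$\Delta_H(h)^n\,\sigma(H\cap V)=\sigma((H\cap V)h^n)\le\sigma(H\cap V^{n+1}).$$
So $\Delta_H(h)\le1$. The same holds for $h^{-1}$. ∎

Let $S=G/H$, and let $\psi$ be a Bruhat function. Let $\rho$ be a nonzero $H$-invariant Radon measure on $S$. Then $m=\rho^\sharp$ is invariant under $H$ on both sides, and so is its image $\check m$ under inversion. Hence $\check m=(\rho')^\sharp$ for a nonzero $H$-invariant Radon measure $\rho'$ on $S$.

**Lemma 4.** *$\rho'(S)=\rho(S)$.*

*Proof.* The roles of $\rho$ and $\rho'$ are symmetric. It therefore suffices to prove $\rho'(S)\le\rho(S)$ when $\rho(S)<\infty$.

Fix $V$, and put $f(x)=\psi(x^{-1})1_V(x)$ and $F=f^\flat$. Then $F$ is bounded and $\rho(F)=m(f)<\infty$. Since $\sigma$ is invariant under inversion,
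$$\int f(hx)\,\sigma(dh)\le\int\psi(x^{-1}h^{-1})\,\sigma(dh)=1\qquad(x\in G).$$
For $h,h'\in H$ define
$$J(h,h')=\int f(x)f(hxh')\,m(dx).$$
Then
$$\int J(h,h')\,\sigma(dh')=\int F(s)F(hs)\,\rho(ds),\qquad\int J(h,h')\,\sigma(dh)\le m(f).\tag{11}$$

Let $|g|=\inf\{n\ge0:g\in V^n\}\in[0,\infty]$. If $J(h,h')>0$, then $hxh'\in V$ for some $x\in V$, and so $|h'|\le|h|+2$.

For $\varepsilon>0$, Lemma 3 shows that $Z_\varepsilon=\int e^{-\varepsilon|h|}\sigma(dh)$ is finite and positive. Thus $p_\varepsilon(dh)=Z_\varepsilon^{-1}e^{-\varepsilon|h|}\sigma(dh)$ is a probability measure on the subgroup $H_V=\{h\in H:|h|<\infty\}$. Define a contraction of $L^2(\rho)$ by
$$T_\varepsilon\Phi(s)=\int\Phi(hs)\,p_\varepsilon(dh).$$
Integrating the inequality $e^{-\varepsilon|h|}J(h,h')\le e^{2\varepsilon}e^{-\varepsilon|h'|}J(h,h')$ and using (11), we obtain
$$\langle F,T_\varepsilon F\rangle_\rho\le e^{2\varepsilon}\,m(f).\tag{12}$$

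For $h_0\in H_V$, the density of the left translate $h_0p_\varepsilon$ with respect to $p_\varepsilon$ lies between $e^{-\varepsilon|h_0|}$ and $e^{\varepsilon|h_0|}$. Hence $T_\varepsilon(\Phi-\Phi\circ h_0)\to0$ in $L^2(\rho)$ as $\varepsilon\to0$. Such differences span a dense subspace of the orthogonal complement of the $H_V$-invariant vectors, and $T_\varepsilon$ fixes the invariant vectors. So $T_\varepsilon$ converges strongly to the orthogonal projection $\Pi$ onto them.

Constants are invariant vectors, so (12) gives
$$m(f)\ge\|\Pi F\|^2\ge\frac{\rho(F)^2}{\rho(S)}=\frac{m(f)^2}{\rho(S)}.$$
Therefore $m(f)\le\rho(S)$. As $V$ increases to $G$, the number $m(f)$ increases to $\check m(\psi)=\rho'(S)$. ∎

Now let $\gamma$ be an invariant Markov kernel on $S$, and take $\rho=\gamma(H,\cdot)$. For $f\ge0$ on $G$, invariance gives $\gamma(gH,f^\flat)=\int f(gx)\,m(dx)$. By Lemma 3, $G$ is unimodular. Hence
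$$\begin{aligned}\mu\gamma(f^\flat)&=\iint\psi(g)f(gx)\,m(dx)\,\lambda(dg)\\&=\int f(g)\int\psi(gx^{-1})\,m(dx)\,\lambda(dg)=\rho'(S)\,\mu(f^\flat).\end{aligned}$$
By Lemma 4, $\rho'(S)=\rho(S)=1$. Every nonnegative Borel function $\Phi$ on $S$ has the form $f^\flat$, with $f(g)=\psi(g)\Phi(gH)$. So $\mu\gamma=\mu$, which proves (c).

### 5.4 Almost connected groups

Polynomial growth implies subexponential growth, and hence (a). Conversely, (a) implies that all closed subgroups are unimodular, by Section 5.1. Guivarc'h and Raja [GR, Proposition 16] proved that an almost connected locally compact group with this property has polynomial growth. This completes the proof of Theorem C. ∎
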